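# A short proof that 3-connected non-complete planar graphs are degree-truncated 11-choosable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu, Zhou, Zhu and Zhu proved that every 3-connected non-complete planar graph can be coloured from any lists of size $\min\{11,d(v)\}$, and that 11 cannot be replaced by 9. We give a short proof. The main new step is to contract each component of low-degree vertices into a well-chosen neighbour before applying Thomassen's theorem. One parity argument then replaces the case analysis of Gallai trees and their lists.

## 1. Introduction

A graph $G$ is *degree-truncated $k$-choosable* if it has a proper colouring from every list assignment $L$ with $|L(v)|\ge\min\{k,d_G(v)\}$ for all $v$. Let $k^*$ be the least $k$ for which every 3-connected non-complete planar graph has this property.

Richter asked whether $k^*\le 6$ (see [4]). Zhou, Zhu and Zhu [10] proved $8\le k^*\le16$. Jiang, Xu, Xu and Zhu [5] proved $9\le k^*\le12$. The best known bounds, $10\le k^*\le 11$, are due to Xu, Zhou, Zhu and Zhu [8]; see also the recent account in [9]. We reprove both.

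**Theorem 1** ([8]). *Every 3-connected non-complete planar graph is degree-truncated 11-choosable.*

**Theorem 2** ([8]). *Some 3-connected non-complete planar graph is not degree-truncated 9-choosable.*

To our knowledge, the only earlier proof of Theorem 1 is the one in [8]. We keep its accounting $11=5+3+3$, which builds on the "protectors" of [10]. Each high-degree vertex gives up three colours for each of at most two components of low-degree vertices. The high-degree vertices are then coloured by Thomassen's theorem.

The difficulty is to choose the discarded colours so that the colouring extends to each component $Q$. In [8] this takes nine auxiliary lemmas, two corollaries and a final argument along a chain of blocks. That proof also uses a strengthened induction statement about plane graphs, structural results from [5], a vertex–face incidence lemma from [10], and the classification of degree-choosable graphs.

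**What is new.** The theorems are known, and our contribution is the proof.

- We contract $Q$ into one of its neighbours $z$. This preserves planarity and costs no colours, and it ensures that no other neighbour of $Q$ gets the colour of $z$. A single rule, based on sums of blocks modulo 2, then selects the colours to discard. The resulting Lemma 5 replaces the whole case analysis of [8]. We never need to know that blocks are cliques or odd cycles.
- One extremal choice replaces the strengthened induction, and Hall's theorem replaces the incidence lemma.
- For Theorem 2 we rearrange the construction of [8] so that it uses one gadget instead of three.

The only colouring theorem used without proof is Thomassen's. No lemma of [5], [8] or [10] is assumed. We do not address the conjecture in [8] that $k^*=10$, or the closing remark there on a special case of it.

## 2. Preliminaries

Graphs are finite and simple; loops and parallel edges created by contractions are discarded. We identify a vertex set with the subgraph it induces. For a vertex set $D$, let $N(D)$ be the set of vertices outside $D$ with a neighbour in $D$. Write $N_D(v)$ for the set of neighbours of $v$ in $D$, and $d_D(v)=|N_D(v)|$. If $\phi$ assigns colours to some vertices, then $L^\phi(v)$ is $L(v)$ minus the colours assigned to neighbours of $v$.

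**Thomassen's theorem** ([7]). *A planar graph is $L$-colourable if all lists have at least five colours, except that one vertex may have a list of just one colour.*

**Lemma 3.** *Let $F$ be a planar graph and let $K\subsetneq V(F)$ be a clique. If some $z\in K$ is adjacent to all other vertices of $F$, then some vertex outside $K$ has at most two neighbours other than $z$.*

*Proof.* The graph $F-z$ is outerplanar. If it has at most three vertices, the claim is trivial. Otherwise, extend it to a triangulated polygon. This has two non-adjacent vertices of degree two, and at most one of them lies in $K$. ∎

Let $Q$ be a connected graph with at least two vertices. Its *blocks* are its maximal 2-connected subgraphs and its bridges. If a block $B$ contains exactly one cut vertex $r$ of $Q$, we call $B-r$ an *end* of $Q$. If $Q$ has no cut vertex, its only end is $Q$ itself. Ends are connected and pairwise disjoint. If $Q$ has a cut vertex, then it has at least two ends, and deleting any number of ends leaves a connected graph containing all the cut vertices.

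A *block sum* is the symmetric difference of the vertex sets of a family of blocks, possibly empty. Block sums are closed under symmetric difference. We need two further properties.

**(B1)** *A block sum that meets an end contains that end.* Indeed, the vertices of an end all lie in the same block and in no other.

**(B2)** *If $Q$ has a cut vertex, then no end is a block sum.* Indeed, if $B-r$ were a block sum, then $\{r\}$ would be one too. But the incidence graph between a nonempty family of blocks and their vertices is a forest in which every block has degree at least two. This forest has at least two leaves, so at least two vertices lie in exactly one block of the family.

The next lemma is an easy part of the theorem of Borodin [2] and of Erdős, Rubin and Taylor [3].

**Lemma 4.** *Let $Q$ be a connected graph with $|L(v)|\ge d_Q(v)$ for all $v$.*

*(a) If $|L(v)|>d_Q(v)$ for some $v$, then $Q$ is $L$-colourable.*

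*(b) If $|Q|\ge2$ and $Q$ is not $L$-colourable, then $\{v:c\in L(v)\}$ is a block sum for every colour $c$.*

*Proof.* (a) Colour greedily in order of decreasing distance from $v$.

(b) We use induction on $|Q|$. Suppose first that $Q$ has no cut vertex. If $c\in L(u)\setminus L(v)$ for some edge $uv$, we could colour $u$ with $c$ and apply (a) to $Q-u$. So all lists are equal, and the claim follows.

Otherwise, $Q$ is the union of two smaller connected graphs $Q_1,Q_2$ that share only a vertex $r$. Let $L_i$ agree with $L$ on $Q_i-r$, and let $L_i(r)$ consist of the colours of $L(r)$ that $r$ takes in no $L$-colouring of $Q_i$. Then $Q_i$ is not $L_i$-colourable, so $|L_i(r)|\le d_{Q_i}(r)$ by (a). Since $Q$ is not $L$-colourable, $L(r)=L_1(r)\cup L_2(r)$. Hence this union is disjoint and $|L_i(r)|=d_{Q_i}(r)$. Apply induction to both $(Q_i,L_i)$ and take the symmetric difference. ∎

## 3. The extension lemma

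**Lemma 5.** *Let $Q$ be a connected vertex set in a graph $H$, with lists satisfying $|L(v)|\ge d_H(v)$ for all $v\in Q$. Let $W=\{w_1,w_2\}$ consist of two vertices of $N(Q)$, and put $U=N(Q)\setminus W$. Assume that*

*(i) $|N(D)|\ge3$ for every nonempty $D\subseteq Q$;*

*(ii) for every $z\in U$, the graph $F_z$ obtained from $H[Q\cup\{z,w_1,w_2\}]$ by making $z,w_1,w_2$ pairwise adjacent is planar.*

*Then there are a vertex $z\in U$ and a set $A$ of at most three colours with the following property. If an assignment $\phi$ of colours to $N(Q)$ uses no colour of $A$ on $U$, and uses the colour $\phi(z)$ only on $z$, then $Q$ is $L^\phi$-colourable.*

*Proof.* By (i), $U\neq\emptyset$. For every $\phi$ and every $v\in Q$ we have $|L^\phi(v)|\ge d_Q(v)$. We prove the lemma in two cases, and then show that one of them occurs.

**Case 1: some $v\in Q$ has at most two neighbours in $Q\cup W$.** By (i), $|L(v)|\ge3$. Let $A$ consist of three colours of $L(v)$, and take any $z\in U$. Then $|L^\phi(v)|\ge3-d_W(v)>d_Q(v)$, so Lemma 4(a) applies.

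This case covers $|Q|=1$, so from now on $|Q|\ge2$.

**Case 2: $N_Q(z)$ is not a block sum of $Q$ for some $z\in U$.** Take this $z$. Call a colour $c$ *essential* if
$$V_c=\{v\in Q:c\in L(v)\}$$
is not a block sum. Let $A$ consist of three essential colours, or of all of them if there are fewer than three.

Suppose that $\phi$ is as in the statement and that $Q$ is not $L^\phi$-colourable. By Lemma 4(b), each set
$$V_c^\phi=\{v\in Q:c\in L^\phi(v)\}$$
is a block sum. So every essential colour $c$ has $V_c^\phi\neq V_c$, and is therefore used on $N(Q)$. The colours of $A$ can be used only on $w_1$ and $w_2$. Hence $|A|\le2$, and so $A$ contains all essential colours.

It follows that $c=\phi(z)$ is not essential, that is, $V_c$ is a block sum. Every $v\in N_Q(z)$ has $c\in L(v)$, since otherwise $|L^\phi(v)|>d_Q(v)$. As $z$ is the only vertex of $N(Q)$ coloured $c$, we get
$$N_Q(z)=V_c\mathbin{\triangle}V_c^\phi .$$
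Thus $N_Q(z)$ is a block sum, a contradiction.

**One of the two cases occurs.** Suppose that neither does. Then $N_Q(z)$ is a block sum for every $z\in U$. By (B1), a vertex of $U$ with a neighbour in an end is adjacent to that whole end.

If $Q$ has no cut vertex, then any $z\in U$ is adjacent to all other vertices of $F_z$. Lemma 3 with $K=\{z,w_1,w_2\}$ puts us in Case 1. So $Q$ has a cut vertex.

We claim that every end $D=B-r$ is adjacent to both $w_1$ and $w_2$. Suppose, say, that $w_2\notin N(D)$. By (i), $N(D)$ contains a vertex $z$ other than $r$ and $w_1$. Then $z\in U$, so $z$ is adjacent to all of $D$. In $F_z$, contract the connected set $(Q\setminus D)\cup\{w_2\}$ into $w_2$. Degrees of vertices of $D$ do not change, because their only possible neighbour in this set is $r$. Now $z$ is adjacent to all other vertices, so Lemma 3 with $K=\{z,w_1,w_2\}$ again puts us in Case 1. This proves the claim.

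Take two ends $D_1,D_2$ and any $z\in U$. The set $M=Q\setminus(D_1\cup D_2)$ is connected and adjacent to both $D_1$ and $D_2$.

- If $z$ has a neighbour in $M$, then $F_z$ has a $K_{3,3}$ minor with sides $D_1,D_2,z$ and $M,w_1,w_2$.
- If $z$ has neighbours in both $D_1$ and $D_2$, then $F_z$ has a $K_5$ minor with branch sets $D_1$, $D_2\cup M$, $z$, $w_1$, $w_2$.

Both contradict (ii). So the nonempty block sum $N_Q(z)$ lies within one end. It equals that end by (B1), contrary to (B2). ∎

## 4. Proof of Theorem 1

Suppose that $G$ is 3-connected, non-complete and planar, that $|L(v)|\ge\min\{11,d_G(v)\}$ for all $v$, and that $G$ is not $L$-colourable. Call a vertex *low* if its degree in $G$ is at most 10, and *high* otherwise.

There is a high vertex. Otherwise, all lists are equal by Lemma 4(b). As in Lovász's proof of Brooks' theorem [6], we could then take an induced path $avb$, give $a$ and $b$ the same colour, and colour the connected graph $G-a-b$ by Lemma 4(a).

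Let $H$ be a minimal induced subgraph of $G$ that is not $L$-colourable. From now on, neighbourhoods are taken in $H$. A low vertex of $H$ has all its $G$-neighbours in $H$, since otherwise it could be coloured last. An *island* is a component of the subgraph of $H$ induced by its low vertices. By Thomassen's theorem there is an island. For every island $Q$, the set $N(Q)$ consists of high vertices. It is nonempty because $G$ is connected and has a high vertex.

### Step 1: a part of $H$ where Lemma 5 applies

Choose

- an island $Q_0$,
- a set $S\subseteq N(Q_0)$ with $|S|\le1$, and
- a component $P$ of $H-Q_0-S$ that meets $N(Q_0)$,

so that $|P|$ is as small as possible. Such triples exist, since we may take $S=\emptyset$.

Every island is contained in $P$ or disjoint from it. Let $\mathcal Q$ be the set of islands contained in $P$, and let $X$ be the set of high vertices of $P\cup S$. Then $N(P)\subseteq Q_0\cup S$, and $N(Q)\subseteq X$ for all $Q\in\mathcal Q$.

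**Claim.** *Every $Q\in\mathcal Q$ satisfies (i) and (ii) of Lemma 5, for every choice of $W$.*

*Proof.* For nonempty $D\subseteq Q$, the set $N(D)$ separates $D$ from $Q_0$ in the 3-connected graph $G$. This gives (i).

Let $x\in N(Q)$, and let $P'$ be a component of $H-Q-x$ that meets $N(Q)$. We show that $P'$ contains $Q_0$. If not, then $P'$ avoids $Q_0\cup N(Q_0)$, because $Q_0$ is a connected subset of $H-Q-x$. So $P'$ is a connected subset of $H-Q_0-S$. It meets $N(Q)\subseteq P\cup S$, and hence $P'\subseteq P\setminus Q$. The triple $(Q,\{x\},P')$ then contradicts the minimality of $P$. Thus $N(Q)\setminus\{x\}$ lies in a single component of $H-Q-x$.

Now let $z,w_1,w_2\in N(Q)$ be distinct. By the previous paragraph, each two of them are joined by a path in $H-Q$ that avoids the third. If these three paths are internally disjoint, then $F_z$ is a minor of $H$. Otherwise two of them share an inner vertex, and their inner vertices form a connected set adjacent to each of $z,w_1,w_2$. So $H$ has a minor consisting of $H[Q\cup\{z,w_1,w_2\}]$ and one more vertex, adjacent exactly to $z,w_1,w_2$. Replacing a vertex of degree three by a triangle on its neighbours preserves planarity. This gives (ii). ∎

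### Step 2: colour the outside, and reserve colours for $Q_0$

Let $R$ be a minimal connected subset of $Q_0$ containing the nonempty set $N(P)\cap Q_0$. Then $N(P)\subseteq R\cup S$.

Some vertex $v_0\in R$ has a neighbour in $P$ and satisfies $d_R(v_0)\le2$. This is clear if $|R|=1$. Otherwise, by the minimality of $R$, every vertex in an end of $R$ has a neighbour in $P$. Fix an end $D$ of $R$. In $H[P\cup R]$, contract $P$ to a vertex $z$. If $R\ne D$, also contract $R\setminus D$ to a vertex; this vertex is adjacent to $z$ because $R\setminus D$ contains another end. Lemma 3, with $K$ the set of contracted vertices, gives the required $v_0\in D$.

By the minimality of $H$, there is an $L$-colouring $\phi_0$ of $H-P-R$. The low vertex $v_0$ has at least $d_R(v_0)+1$ uncoloured neighbours, so we can choose
$$A_{Q_0}\subseteq L^{\phi_0}(v_0)\qquad\text{with}\qquad |A_{Q_0}|=d_R(v_0)+1\le3 .$$

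### Step 3: decide which vertices give up colours

Let $\Gamma$ be the bipartite graph with sides $X$ and $\mathcal Q\cup\{Q_0\}$ in which $x$ is joined to $Q$ when $x\in N(Q)$, except that there is no edge between $S$ and $Q_0$. It is a minor of $H$, so it is planar.

We orient $\Gamma$ by a standard use of Hall's theorem (compare [1]). Give two tokens to each vertex of $\Gamma$ outside $S\cup\{Q_0\}$. Every edge has an endpoint with tokens. A set of at least two edges, with $n\ge 3$ endpoints in all, has at most $2n-4$ members by Euler's formula, and its endpoints hold at least $2(n-2)$ tokens. So each edge can be assigned its own token from one of its endpoints. Direct the edge away from that endpoint. Then all out-degrees are at most two, and the vertices in $S\cup\{Q_0\}$ have out-degree zero.

For each $Q\in\mathcal Q$, choose a two-element set $W_Q\subseteq N(Q)$ containing all out-neighbours of $Q$. Let $z_Q$ and $A_Q$ be given by Lemma 5. Define lists on $X$ by
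$$L'(x)=L(x)\setminus\bigcup_{x\to Q}A_Q\quad(x\in X\setminus S),\qquad L'(x)=\{\phi_0(x)\}\quad(x\in S),$$
where the union is over all out-neighbours $Q\in\mathcal Q\cup\{Q_0\}$ of $x$. For $x\in X\setminus S$ we have $|L'(x)|\ge11-3-3=5$.

### Step 4: contract and colour

In $H[P\cup S]$, contract each $Q\in\mathcal Q$ into $z_Q$. The result is a planar graph on $X$. It contains $H[X]$, and each $z_Q$ is adjacent in it to all other vertices of $N(Q)$. By Thomassen's theorem it has an $L'$-colouring $\phi$.

Let $Q\in\mathcal Q$. The colour $\phi(z_Q)$ occurs only once on $N(Q)$. Every vertex of $N(Q)\setminus W_Q$ sends an arc to $Q$, so it lies outside $S$ and its colour is not in $A_Q$. By Lemma 5, $\phi$ extends to $Q$.

Doing this for every $Q\in\mathcal Q$ colours $P\cup S$, in agreement with $\phi_0$ on $S$. Since $N(P)\subseteq R\cup S$, the two colourings combine to an $L$-colouring $\psi$ of $H-R$.

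Finally, every neighbour of $v_0$ in $P$ is high and sends an arc to $Q_0$, so its colour is not in $A_{Q_0}$. Hence $A_{Q_0}\subseteq L^\psi(v_0)$, and $|L^\psi(v_0)|>d_R(v_0)$. The set $R$ is connected and consists of low vertices, so Lemma 4(a) extends $\psi$ to $R$. Thus $H$ is $L$-colourable, a contradiction. ∎

## 5. Proof of Theorem 2

The following gadget is extracted from the construction in [8].

**The gadget.** Let $pxy$ be a triangular face of a 3-connected plane graph. Let $A,B$ be 3-subsets of $\{1,\dots,7\}$, and let $a$ be a colour outside $\{0,\dots,7\}$. Draw a 5-cycle $ps_2s_3t_3t_2$ in the face. Join $x$ to $s_2,s_3$, and join $y$ to $t_2,t_3$. Add a vertex $s_1$ adjacent to $x,s_2,s_3$ and a vertex $t_1$ adjacent to $y,t_2,t_3$. Give the new vertices the following lists, whose sizes equal their degrees:
$$\begin{aligned}
L(s_1)&=A,& L(s_2)&=A\cup\{a\},& L(s_3)&=A\cup\{0\},\\
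L(t_1)&=B,& L(t_2)&=B\cup\{a\},& L(t_3)&=B\cup\{0\}.
\end{aligned}$$

The graph remains plane. It also remains 3-connected, because each new vertex has three paths to $p,x,y$ that share only their first vertex. From $s_i$, go to $x$ directly, to $p$ via $s_2$, and to $y$ via $s_3t_3$. The case of $t_i$ is symmetric.

Suppose that $p$ is coloured $a$, $x$ is coloured from $A$, and $y$ is coloured from $B$. Then the triangle $xs_1s_2$ uses all of $A$, and $yt_1t_2$ uses all of $B$. The adjacent vertices $s_3,t_3$ must both be coloured 0, which is impossible. We say that the gadget *forbids $A\times B$ on $(x,y)$* when $p$ is coloured $a$.

**The graph.** Join both endpoints of an edge $pq$ to every vertex of a path on $6\cdot72$ vertices. This is a 3-connected non-complete plane graph, in which each edge $xy$ of the path lies on the two faces $pxy$ and $qxy$. Give $p$ and $q$ the same list of nine colours, disjoint from $\{0,\dots,7\}$.

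Split the path into 72 segments of six vertices, one for each ordered pair $(a,b)$ of distinct colours from this list. Write the segment for $(a,b)$ as $x_1x_2x_3y_3y_2y_1$, and give its vertices the list $\{a,b,1,\dots,7\}$. Insert two gadgets at each edge of the segment. One lies in the face containing $p$ and uses the colour $a$. The other lies in the face containing $q$ and uses the colour $b$. Writing $123$ for $\{1,2,3\}$ and so on, choose them to forbid

- $123\times567$ and $456\times567$ on each of $(x_1,x_2)$, $(x_2,x_3)$, $(y_1,y_2)$, $(y_2,y_3)$;
- $134\times234$ and $234\times134$ on $(x_3,y_3)$.

Every vertex $v$ now has a list of size at least $\min\{9,d(v)\}$.

Suppose that $\phi$ is an $L$-colouring, and consider the segment for $(\phi(p),\phi(q))$. Its vertices have colours in $\{1,\dots,7\}$. If $\phi(x_2)=7$, then $\phi(x_1)\le6$, and this pair is forbidden. So $\phi(x_2)\le6$, which forces $\phi(x_3)\le4$. In the same way $\phi(y_3)\le4$. The only pairs in $\{1,2,3,4\}^2$ not forbidden on $(x_3,y_3)$ are $(1,1)$ and $(2,2)$. Since $x_3y_3$ is an edge, this is a contradiction. ∎
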